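\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\sumne}{\sideset{}{^{\ne}}\sum}

\title{\bf Sharp Conditions for Ignoring Preferential Sampling in Geostatistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the sites of a geostatistical survey form a log-Gaussian Cox process correlated with the response, least squares is biased only in the intercept. \citet{lu2025} gave a central limit theorem for this estimator under strong mixing and integrability of the covariance and cross-covariance. We show that one dependence condition suffices: the response field has a bounded spectral density. This condition is necessary even for non-preferential sampling. The sampling field may have arbitrarily long memory and need not be ergodic, and no link other than the exponential allows this. When the response covariance is integrable, we prove that the usual spatial sandwich standard errors are valid, and we bound the error of the normal approximation in total variation. We also settle how well the intercept can be corrected. For a cross-covariance of smoothness $\tau$ on a window $S\subset\R^d$, the minimax rate is $|S|^{-\tau/(2\tau+d)}$, so a root-$|S|$ correction is impossible. A regression on close pairs of sites attains this rate and, when undersmoothed, gives a valid confidence interval.
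\end{abstract}

\section{Introduction}

In model-based geostatistics, a response $Z(s)=w(s)^\top\beta+Y(s)+e(s)$ is recorded at finitely many sites of a region $S$. Here $w$ is a vector of covariates, $Y$ is an unobserved Gaussian field and $e$ is measurement error. Sampling is called preferential when the sites depend on $Y$. \citet{diggle2010} showed that standard inference can then be badly biased. They described the sites by a log-Gaussian Cox process \citep[LGCP]{moller1998} whose log-intensity is linear in $Y$.

Much of the later work fits this joint model, by Bayesian methods \citep{pati2011} or by approximate likelihood \citep{dinsdale2019}, or reweights the data by an estimated intensity \citep{hsiao2026}. In the point process literature, \citet{schlather2004} detected dependence between marks and locations through the mean mark of points with a neighbour at a given distance, and \citet{xu2024} corrected the resulting bias using replicated patterns. \citet{lu2025} considered a single pattern whose log-intensity $X$ has an unspecified isotropic cross-covariance $C_{XY}$ with $Y$. Their main theorem states that ordinary least squares is asymptotically normal at rate $|S|^{-1/2}$, centred at $\beta$ except for a shift $C_{XY}(0)$ in the intercept. To our knowledge it is the strongest result available for this problem.

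That theorem leaves two questions open. First, it requires the sites to be strongly mixing at a polynomial rate and $C_{XY}$ to be integrable. These are assumptions on the sampling mechanism, which is the part of the model that one wishes to ignore. Recent general limit theorems for dependent marked point processes also rest on decay of dependence \citep{bly2026,cong2026}. Second, the intercept has to be corrected by an estimate of $C_{XY}(0)$, whereas \citet{lu2025} establish rates only at positive lags. We answer both questions. No condition on the range of dependence of the sampling mechanism is needed, and the condition we retain on $Y$ is necessary. The intercept, however, can be recovered only at a nonparametric rate, which we determine. The main observation is that the conditional mean of the least squares score is a Skorohod integral with respect to $Y$ alone. This lets us adapt the method of \citet{nourdin2010} and \citet{nnp2016} for mixed normal limits.

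Section~\ref{sec:2} gives the model and the conditions. Section~\ref{sec:3} contains the limit theory for least squares and shows that its hypotheses are sharp. Section~\ref{sec:4} treats the intercept, and Section~\ref{sec:5} concludes. All proofs are in the Supplementary Material that follows.

\section{Model and Technical Preliminaries}\label{sec:2}

\subsection{Preferential Sampling by a Log-Gaussian Cox Process}

Let $d\ge1$ and
\begin{equation}\label{e:model}
Z(s)=w(s)^\top\beta+Y(s)+e(s),\qquad s\in\R^d,
\end{equation}
where $w(s)\in\R^p$ is deterministic with first entry $1$. The fields $X$ and $Y$ are jointly Gaussian, centred, measurable and mean-square continuous, with
\[
\Cov[Y(s),Y(t)]=C_Y(s-t),\qquad \Cov[X(s),Y(t)]=C_{XY}(s-t).
\]
The covariance $C_X(s,t)$ of $X$ is arbitrary, and isotropy is not assumed. Given $(X,Y)$, the sites form a Poisson process $N$ with intensity $\lambda(s)=\lambda_0(s)\exp[X(s)]$, and the errors at the sites are independent $\N(0,\sigma_e^2)$. We write $\sigma_Y^2=C_Y(0)$, assume $\omega=\sigma_Y^2+\sigma_e^2>0$, and put
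\[
\rho(s)=\E\lambda(s),\qquad c=C_{XY}(0),\qquad K(u)=C_Y(u)+C_{XY}(u)C_{XY}(-u).
\]
The model of \citet{diggle2010} is the case of constant $\lambda_0$ and $X=\gamma Y$.

\subsection{Asymptotic Regime and Conditions}

Data are collected on windows $S_n$. Sums run over $N\cap S_n$ and spatial integrals over $S_n$ unless another range is shown. Let $A_n=\int\rho\,ww^\top$. We assume throughout that
\begin{gather}
S_n\text{ is a bounded Borel set and }|S_n|\to\infty,\tag{A1}\\
\sup_s\{\|w(s)\|+\lambda_0(s)+C_X(s,s)\}<\infty,\tag{A2}\\
A_n\succeq a_0|S_n|I_p\quad\text{for some }a_0>0\text{ and all large }n.\tag{A3}
\end{gather}
The windows may have any shape. Condition (A3) is the uniform form of the invertibility condition (C7) of \citet{lu2025}, whose proof also inverts $A_n/|S_n|$. Without uniformity the expected sample size could stay bounded.

Our basic dependence condition is that
\begin{equation}
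Y\text{ has a bounded spectral density}.\tag{A4}
\end{equation}
For standard errors and error bounds we use the stronger condition
\begin{equation}
\int_{\R^d}|C_Y(u)|\rd u<\infty,\tag{A5}
\end{equation}
which is the first half of (C6) in \citet{lu2025}. Neither condition involves the sampling mechanism. To obtain a deterministic normalization, and only for that purpose, we use
\begin{equation}
\eta_n=|S_n|^{-2}\iint\rho(s)\rho(t)|C_X(s,t)|\rd s\rd t\to0.\tag{A6}
\end{equation}
This holds if $C_X(s,t)\to0$ as $\|s-t\|\to\infty$, however slowly. For stationary $X$ and regular windows it also follows from strong mixing of $N$. Indeed, mixing makes $\Cov[N(Q),N(Q')]=\int_Q\int_{Q'}\rho(s)\rho(t)(e^{C_X(s,t)}-1)$ small for distant cubes, and $C_X$ is nearly constant on $Q\times Q'$ when the cubes are small. The mixing condition (C2) of \citet{lu2025} is a real restriction on an LGCP. By Davydov's covariance inequality it fails in the plane for constant $\lambda_0$ and $C_X(s,t)=(1+\|s-t\|^2)^{-\delta/2}$ whenever $0<\delta\le2$.

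For the intercept we need enough close pairs of sites: for some $a_1,h_0>0$ and all large $n$,
\begin{equation}
\int_{S_n\cap(S_n-u)}\rho(s)\rho(s+u)\rd s\ge a_1|S_n|\qquad(\|u\|\le h_0).\tag{A7}
\end{equation}
This holds if $\inf\rho>0$ and the $S_n$ are dilations of a convex body. Finally, $C_{XY}$ has smoothness $\tau>0$ with constant $L$ if some polynomial $P$ of degree less than $\tau$ satisfies
\begin{equation}
|C_{XY}(u)-P(u)|\le L\|u\|^\tau\qquad(\|u\|\le1).\tag{A8}
\end{equation}
An exponential cross-covariance has $\tau=1$.

\section{Inference for the Regression Coefficients}\label{sec:3}

The least squares estimator and its target are
\[
\hat\beta_n=\hat A_n^{-1}\sum_s w(s)Z(s),\qquad \hat A_n=\sum_s w(s)w(s)^\top,\qquad \beta^*=\beta+c\,(1,0,\dots,0)^\top .
\]
Quantities involving the inverse of a singular matrix are set to zero. Define the random matrices
\[
\tilde A_n=\int\lambda\,ww^\top,\qquad \tilde C_n=\iint\lambda(s)\lambda(t)K(s-t)w(s)w(t)^\top\rd s\rd t .
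\]
Then $\E\tilde A_n=A_n$. With $C_n=\E\tilde C_n$, put
\[
\tilde\Sigma_n=|S_n|\tilde A_n^{-1}(\omega\tilde A_n+\tilde C_n)\tilde A_n^{-1},\qquad
\Sigma_n=|S_n|A_n^{-1}(\omega A_n+C_n)A_n^{-1}.
\]
In the isotropic case $\Sigma_n$ is the covariance matrix found by \citet{lu2025}.

\begin{theorem}\label{t:1}
Assume (A1)--(A4).
\begin{enumerate}
\item[(i)] The matrix $\tilde\Sigma_n$ is positive definite with probability tending to one, both $\tilde\Sigma_n$ and $\tilde\Sigma_n^{-1}$ are $O_p(1)$, and
\[
|S_n|^{1/2}\tilde\Sigma_n^{-1/2}(\hat\beta_n-\beta^*)\xrightarrow{d}\N(0,I_p).
\]
\item[(ii)] If (A6) also holds, then $\tilde\Sigma_n-\Sigma_n\xrightarrow{p}0$, and the same limit holds with $\Sigma_n$ in place of $\tilde\Sigma_n$.
\end{enumerate}
\end{theorem}

Part (ii) is the conclusion of Theorem~1 of \citet{lu2025}, with mixing replaced by (A6) and with no condition on the window shape or on the decay of $C_{XY}$. It covers, for example, sampling that responds to a long-range average of the signal, $X=\phi*Y$ with $\phi\in L^2\setminus L^1$. Part (i) drops (A6) as well, and its random normalization is then unavoidable. If $X(s)\equiv X_0$ is a single nondegenerate normal variable independent of $Y$, the sample mean has a non-normal scale mixture as its limit.

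The matrix $\tilde\Sigma_n$ depends on the unobserved intensity, but the spatial sandwich estimator of \citet{conley1999} tracks it. Let $k$ be a continuous, compactly supported, positive definite function with $k(0)=1$, such as $k(u)=\prod_j(1-|u_j|)_+$. With residuals $\hat R(s)=Z(s)-w(s)^\top\hat\beta_n$, define
\[
\hat\Sigma_n=|S_n|\hat A_n^{-1}\Big[\sum_{s,t}k\Big(\frac{s-t}{b_n}\Big)\hat R(s)\hat R(t)w(s)w(t)^\top\Big]\hat A_n^{-1},
\]
where the sum includes $s=t$.

\begin{theorem}\label{t:2}
Assume (A1)--(A3) and (A5), and let $b_n\to\infty$ with $b_n^d=o(|S_n|)$. Then $\hat\Sigma_n-\tilde\Sigma_n\xrightarrow{p}0$ and
\[
|S_n|^{1/2}\hat\Sigma_n^{-1/2}(\hat\beta_n-\beta^*)\xrightarrow{d}\N(0,I_p).
\]
\end{theorem}

Thus an analysis that disregards preferential sampling altogether gives asymptotically exact confidence regions for the slopes, even if $X$ is not ergodic. To quantify the normal approximation, let
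\[
\kappa_n=1+\sup_{s\in\R^d}\int_{S_n}\{|C_{XY}(s-t)|+|C_{XY}(t-s)|\}\rd t .
\]
Lemma~\ref{l:1} shows that (A4) forces $\kappa_n=o(|S_n|^{1/2})$.

\begin{theorem}\label{t:3}
Assume (A1)--(A3), (A5) and $\sigma_e>0$. Then
\[
\TV\big\{|S_n|^{1/2}\Sigma_n^{-1/2}(\hat\beta_n-\beta^*),\ \N(0,I_p)\big\}=O\big(\kappa_n|S_n|^{-1/2}+\eta_n^{1/2}\big).
\]
If $C_{XY}$ is integrable and $\sup_s\int_{\R^d}|C_X(s,t)|\rd t<\infty$, the bound is $O(|S_n|^{-1/2})$. This order cannot be improved, even for $X=Y$ with finite range.
\end{theorem}

One may ask whether (A4) can be weakened, or whether Theorem~\ref{t:1} extends to intensities $g(X)$ with another link $g$. Both answers are negative.

\begin{theorem}\label{t:4}
\begin{enumerate}
\item[(i)] Suppose $Y$ violates (A4), and let $N$ be a unit-rate Poisson process independent of $Y$. There are cubes $S_n$ and covariates satisfying (A1)--(A3) for which $|S_n|^{1/2}(\hat\beta_n-\beta)$ is not tight.
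\item[(ii)] Let $g>0$ be continuous with $g(x)\le Ce^{C|x|}$ for some $C$, and suppose $\log g$ is not affine. Let $\lambda=g(X)$, $S_n=[-n,n]^d$ and $w(s)=(1,\mathrm{sign}\,s_1)^\top$. For every $\epsilon>0$ there is a stationary isotropic Gaussian pair $(X,Y)$, with $C_Y$ and $C_{XY}$ compactly supported and $C_X$ vanishing at infinity, for which the error of the estimated slope is not $O_p(|S_n|^{-\epsilon})$.
\end{enumerate}
\end{theorem}

Together, Theorems~\ref{t:1} and \ref{t:4}(i) give an equivalence. Least squares is root-$|S_n|$ consistent for $\beta^*$ under every LGCP design if and only if it is so under every homogeneous Poisson design, and this happens if and only if (A4) holds.

\section{Optimal Estimation of the Intercept}\label{sec:4}

Recovering the intercept $\beta_1=\beta_1^*-c$ requires an estimate of $c$. Given a further site at $t$, the mean of $Z(s)-w(s)^\top\beta^*$ is $C_{XY}(t-s)$. This underlies the kernel estimator of \citet{lu2025}; see also \citet{schlather2004}. We use a local polynomial version at lag zero.

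Let $q(u)$ list the monomials in $u\in\R^d$ of even total degree less than $\tau$, starting with $1$. Take as cases the unordered pairs of distinct sites with $\|s-t\|\le h_n$, and regress $[\hat R(s)+\hat R(t)]/2$ on $q\{(s-t)/h_n\}$ by ordinary least squares. Let $\hat c_n$ be the fitted constant term and $\widehat{\mathrm{se}}_n$ its textbook standard error, computed as if the cases were independent. The corrected intercept is
\[
\check\beta_{n,1}=\hat\beta_{n,1}-\hat c_n .
\]
For $\tau\le2$, $\hat c_n$ is simply the mean residual over close pairs.

Fix $w$, $\rho$ and $(S_n)$. Let $\mathcal M(\tau,L)$ be the set of models that satisfy (A8) and in which $\sup_sC_X(s,s)$, $\omega$ and the spectral density of $Y$ are at most $L$.

\begin{theorem}\label{t:5}
Assume (A1)--(A4), (A7) and (A8), and let $h_n\to0$ with $|S_n|h_n^d\to\infty$.
\begin{enumerate}
\item[(i)] Uniformly over $\mathcal M(\tau,L)$, $\check\beta_{n,1}-\beta_1=O_p\{h_n^\tau+(|S_n|h_n^d)^{-1/2}\}$. The choice $h_n=|S_n|^{-1/(2\tau+d)}$ gives the rate $|S_n|^{-\tau/(2\tau+d)}$.
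\item[(ii)] If also $|S_n|h_n^{2\tau+d}\to0$, then $(\check\beta_{n,1}-\beta_1)/\widehat{\mathrm{se}}_n\xrightarrow{d}\N(0,1)$.
\end{enumerate}
\end{theorem}

No estimator has a better rate, and the obstruction is present near every model with a positive nugget.

\begin{theorem}\label{t:6}
Assume (A1) and (A2). Let $P_0\in\mathcal M(\tau,L')$ with $L'<L$ and $\sigma_e>0$, and fix $\gamma\ne0$. There is a constant $C$ such that, for all small $\delta>0$ and all large $n$, there is a model $P_n\in\mathcal M(\tau,L)$ with
\[
\inf_{\check\beta}\ \max_{P\in\{P_0,P_n\}}P\Big\{|\check\beta-\beta_1(P)|\ge\tfrac12|\gamma|\delta\,|S_n|^{-\tau/(2\tau+d)}\Big\}\ge\frac12-C\delta .
\]
The infimum is over all estimators based on the sites and responses in $S_n$. If $P_0$ is isotropic, has finite range, or satisfies $X=\gamma Y$, then so does $P_n$.
\end{theorem}

The minimax rate is therefore $|S_n|^{-\tau/(2\tau+d)}$. In the plane with $\tau=1$ it is $|S_n|^{-1/4}$. In particular, the error of a plug-in correction cannot be neglected on the scale of Theorem~\ref{t:1}, and $\Sigma_n$ does not describe the corrected intercept. This remains true in the model of \citet{diggle2010} if $C_Y$ is unspecified and the nugget is unknown. The alternative $P_n$ moves a little variance from the nugget into a very short-range component that also attracts sites, and only close pairs can reveal this. \citet{mastrilli2025} compares Cox and Poisson processes to obtain lower bounds for a different problem, the estimation of second-order characteristics of unmarked patterns.

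\section{Conclusion}\label{sec:5}

Under LGCP sampling, the slopes can be analysed as though sampling were not preferential, with no assumption on the range of dependence of the sampling field. This property characterizes the exponential link. For the intercept, preferential sampling cannot be ignored, and the price is the nonparametric rate of Section~\ref{sec:4}.

We have not addressed efficiency of the slope estimator, a data-driven choice of $h_n$, or estimation of covariance parameters without mixing. The results are asymptotic, and their finite-sample accuracy remains to be examined.

\bigskip
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

Write $v=|S_n|$ and $R(s)=Z(s)-w(s)^\top\beta^*=Y(s)-c+e(s)$. Write $\lambda=\rho\Lambda$ with $\Lambda(s)=\exp[X(s)-C_X(s,s)/2]$. The symbol $\lesssim$ hides constants independent of $n$, and $\|\cdot\|_2$ is the norm of a spatial $L^2$ space. By (A2), every moment of $\lambda(s)$, $\Lambda(s)^{-1}$ and $Y(s)$ is bounded uniformly in $s$. We use this with the H\"older and Minkowski inequalities without comment.

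Given $(X,Y)$, the sites with their errors form a Poisson process. For a Poisson process with intensity measure $\nu$ and symmetric $f_2$, the Mecke formula \citep[Chapter~4]{last2017} gives
\begin{equation}\label{e:pois}
\Var\sum_x f_1(x)=\int f_1^2\rd\nu,\qquad
\Var\sumne_{x,y}f_2(x,y)=2\iint f_2^2\rd\nu\rd\nu+4\int\Big(\int f_2\rd\nu\Big)^2\rd\nu .
\end{equation}

\subsection*{Lemmas 1--4 and Their Proofs}

Under (A4), Plancherel's identity gives a constant $M$ such that convolution with $C_Y$ has norm at most $M$ on $L^2(\R^d)$.

\begin{lemma}\label{l:1}
Under (A1), (A2) and (A4), the functions $C_Y$ and $C_{XY}$ are square integrable and vanish at infinity, and $\kappa_n=o(v^{1/2})$. The symmetric operator $\cK$ on $L^2(S_n)$ with kernel $K(s-t)$ has norm $O(1)$.
\end{lemma}

\begin{proof}
Put $f(t)=C_{XY}(-t)1(\|t\|\le r)$. Then
\[
\|f\|_2^4=\Cov\Big[X(0),\int_{\R^d}fY\Big]^2\le C_X(0,0)M\|f\|_2^2 .
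\]
Letting $r\to\infty$ gives $\|C_{XY}\|_2^2\le C_X(0,0)M$. The same argument applies to $C_Y$. Both functions are uniformly continuous because $Y$ is stationary and mean-square continuous, so they vanish at infinity. For any bounded $f\in L^2(\R^d)$ and any $r$,
\[
\sup_s\int_{S_n}|f(s-t)|\rd t\le\int_{\|u\|\le r}|f|+v^{1/2}\Big(\int_{\|u\|>r}f^2\Big)^{1/2}.
\]
Hence
\begin{equation}\label{e:small}
\sup_s\int_{S_n}|f(s-t)|\rd t=o(v^{1/2}),
\end{equation}
which gives the claim on $\kappa_n$. Young's inequality gives $\|\cK\|\le M+\|C_{XY}\|_2^2$.
\end{proof}

The next lemma is a marked form of the Palm formula of \citet{coeurjolly2017}; compare Lemma~1 of \citet{lu2025}.

\begin{lemma}\label{l:2}
Let $\rho_j=\E\prod_{i\le j}\lambda(s_i)=\prod_i\rho(s_i)\exp\sum_{i<l}C_X(s_i,s_l)$. Weighting the law of $Y$ by $\prod_i\lambda(s_i)/\rho_j$ shifts its mean by $\sum_iC_{XY}(s_i-\cdot)$ and preserves its covariance. Consequently, for $f$ nonnegative or integrable,
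\[
\E\sumne_{s_1,\dots,s_j}f\{s_1,\dots,s_j;R(s_1),\dots,R(s_j)\}=\int\rho_j\,\E f(s_1,\dots,s_j;G)\rd s_1\cdots\rd s_j,
\]
where $G$ is Gaussian with $\E G_i=\sum_{l\ne i}C_{XY}(s_l-s_i)$ and $\Cov(G_i,G_l)=C_Y(s_i-s_l)+\sigma_e^21(i=l)$.
\end{lemma}

\begin{proof}
The first claim is exponential tilting of a Gaussian law. The second follows from it and the Mecke formula given $(X,Y)$.
\end{proof}

Let $D$ be the Malliavin derivative on the Gaussian space generated by $(X,Y)$, and let $D_t$ be the derivative in the direction $Y(t)$. The operators $D_t$ commute, obey the chain rule, and satisfy
\[
D_tY(s)=C_Y(s-t),\qquad D_t\lambda(s)=\lambda(s)C_{XY}(s-t).
\]
We use the integration by parts formula $\E[Y(t)G]=\E D_tG$ and the Poincar\'e inequality $\Var\,G\le\E\|DG\|^2$, both valid for $G\in\mathbb D^{1,2}$ \citep[Chapter~2]{np2012}. We apply them only to products of values of $\lambda$ and $Y$ integrated against bounded kernels over $S_n$, and to smooth functions of these with bounded derivatives. Such variables have Malliavin derivatives of all orders with all moments finite. For a random field $U$ of this kind, define the Skorohod integral
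\[
I(U)=\int\{U(s)Y(s)-D_sU(s)\}\rd s .
\]

\begin{lemma}\label{l:3}
We have $\E[I(U)G]=\E\int U(t)D_tG\rd t$ and, under (A4),
\begin{align*}
\E I(U)^2&=\E\iint\{U(s)U(t)C_Y(s-t)+D_tU(s)\,D_sU(t)\}\rd s\rd t\\
&\le M\,\E\int U^2+\E\iint\{D_tU(s)\}^2\rd s\rd t .
\end{align*}
\end{lemma}

\begin{proof}
Integrating $\E[Y(t)U(t)G]$ by parts gives the first identity. Take $G=I(U)$, note that $D_tI(U)=\int U(s)C_Y(s-t)\rd s+I(D_tU)$, and apply the first identity to $\E[U(t)I(D_tU)]$. The inequality follows from (A4) and Cauchy--Schwarz.
\end{proof}

Put $\bar A=\tilde A_n/v$, $\bar C=\tilde C_n/v$, $A^\dagger=\hat A_n/v$, $A^\circ=\E\bar A$, $C^\circ=\E\bar C$ and
\[
T=v^{-1/2}\sum_sw(s)R(s),\qquad F=\E[T\mid X,Y]=v^{-1/2}\int\lambda w(Y-c).
\]
Then $v^{1/2}(\hat\beta_n-\beta^*)=(A^\dagger)^{-1}T$ when $A^\dagger$ is invertible. Since $D_s\lambda(s)=c\lambda(s)$, we have $F=v^{-1/2}I(\lambda w)$. For fixed $\theta\in\R^p$, let $a=\theta^\top w$ and $\cD=v^{-1/2}\int a(t)\lambda(t)D_t\rd t$. By Lemma~\ref{l:3},
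\begin{equation}\label{e:ibp}
\E[\theta^\top F\,G]=\E[\cD G].
\end{equation}

\begin{lemma}\label{l:4}
Under (A1)--(A4), for large $n$:
\begin{enumerate}
\item[(a)] $C^\circ=\E FF^\top$; $\E(\|T\|^2+\|F\|^2+\|\bar A\|+\|\bar A^{-1}\|+\|\bar C\|)\lesssim1$; and $\E\|A^\dagger-\bar A\|^2\lesssim v^{-1}$.
\item[(b)] $\E|\cD(\theta^\top F)-\theta^\top\bar C\theta|+\E\|\cD\bar A\|+\E\|\cD\bar C\|\lesssim\kappa_nv^{-1/2}$.
\item[(c)] $\E\big|v^{-1}\int\lambda a^2\{(Y-c)^2+\sigma_e^2\}-\omega\theta^\top\bar A\theta\big|\lesssim v^{-1/2}$.
\item[(d)] $\E\|\bar A-A^\circ\|^2\lesssim\eta_n$ and $\E\|\bar C-C^\circ\|^2\lesssim\eta_n^{1/2}$. Under (A5) the last bound improves to $\eta_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The identity is Lemma~\ref{l:3} with $U=a\lambda$. Lemma~\ref{l:1} gives $\|\bar C\|\lesssim v^{-1}\int\lambda^2$, and \eqref{e:pois} handles $T-F$ and $A^\dagger-\bar A$. For a unit vector $z$, (A3) and Cauchy--Schwarz give
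\[
a_0^2\le\Big\{v^{-1}\int\rho(z^\top w)^2\Big\}^2\le(z^\top\bar Az)\,v^{-1}\int\rho\Lambda^{-1}(z^\top w)^2 .
\]
Thus $\|\bar A^{-1}\|\lesssim v^{-1}\int\Lambda^{-1}$.

(b) Put $J(s)=\int a(u)\lambda(u)C_{XY}(s-u)\rd u$, and define $\bar J(s)$ likewise with the absolute value of the integrand. Then $\E\bar J(s)^4\lesssim\kappa_n^4$ and $\cD\lambda(s)=v^{-1/2}\lambda(s)J(s)$. With $U=a\lambda J$,
\begin{align*}
\cD(\theta^\top F)&=v^{-1}\iint(a\lambda)(s)(a\lambda)(t)C_Y(s-t)\rd s\rd t+v^{-1}\int U(Y-c),\\
D_tU(s)&=(a\lambda)(s)\Big\{J(s)C_{XY}(s-t)+\int(a\lambda)(u)C_{XY}(s-u)C_{XY}(u-t)\rd u\Big\}.
\end{align*}
Setting $t=s$ in the second line and substituting in the first gives
\[
\cD(\theta^\top F)=\theta^\top\bar C\theta+v^{-1}I(U).
\]
By Minkowski's inequality, the $L^2(\mathrm dt)$ norm of $D_tU(s)$ is at most $2\|C_{XY}\|_2|a(s)|\lambda(s)\bar J(s)$. Lemma~\ref{l:3} therefore yields $\E I(U)^2\lesssim v\kappa_n^2$. Next,
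\[
\cD\bar A=v^{-3/2}\int\lambda Jww^\top,\qquad
\cD\bar C_{ij}=v^{-3/2}\{\langle\lambda Jw_i,\cK(\lambda w_j)\rangle+\langle\lambda w_i,\cK(\lambda Jw_j)\rangle\}.
\]
Both are $\lesssim v^{-3/2}\|\lambda J\|_2(v^{1/2}+\|\lambda\|_2)$, whose mean is $\lesssim\kappa_nv^{-1/2}$.

(c) The difference equals $v^{-1}I(U)$ with $U=a^2\lambda(Y-c)$. Here $D_tU(s)=U(s)C_{XY}(s-t)+a(s)^2\lambda(s)C_Y(s-t)$, so Lemmas~\ref{l:1} and \ref{l:3} give $\E I(U)^2\lesssim v$.

(d) The first bound follows from $|\Cov[\lambda(s),\lambda(t)]|\lesssim\rho(s)\rho(t)|C_X(s,t)|$. For the second, put $f=\cK(a\lambda)$. Then
\begin{align*}
\|D(\theta^\top\bar C\theta)\|^2&=4v^{-2}\iint(a\lambda f)(s)(a\lambda f)(t)C_X(s,t)\rd s\rd t\\
&\lesssim v^{-2}\|f\|_2^2\Big\{\iint\lambda(s)^2\lambda(t)^2C_X(s,t)^2\rd s\rd t\Big\}^{1/2}.
\end{align*}
As $\E\|f\|_2^4\lesssim v^2$, the mean is $\lesssim\eta_n^{1/2}$. Apply the Poincar\'e inequality and polarize. Under (A5), $K$ is integrable, and the improved bound follows from
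\[
|\Cov[\lambda(s_1)\lambda(s_2),\lambda(s_3)\lambda(s_4)]|\lesssim\sum_{i\le2<j}\rho(s_i)\rho(s_j)|C_X(s_i,s_j)|.\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem 1}

Fix $\theta$, and let $\Phi=\Phi(\bar A,\bar C)$ for a smooth compactly supported function $\Phi$ of two symmetric matrices. For $x\in[0,1]$ put
\[
G_x=\exp\{-(1-x^2)\theta^\top\bar C\theta/2\}\Phi,\qquad\psi(x)=\E[e^{ix\theta^\top F}G_x].
\]
By \eqref{e:ibp},
\begin{align*}
\psi'(x)&=\E\big[(i\theta^\top F+x\theta^\top\bar C\theta)e^{ix\theta^\top F}G_x\big]\\
&=\E\big[e^{ix\theta^\top F}\big\{i\cD G_x-x[\cD(\theta^\top F)-\theta^\top\bar C\theta]G_x\big\}\big].
\end{align*}
Since $\Phi$ has compact support, $|G_x|\lesssim1$ and $|\cD G_x|\lesssim\|\cD\bar A\|+\|\cD\bar C\|$. Lemmas~\ref{l:1} and \ref{l:4}(b) give $\sup_x|\psi'(x)|\to0$, and so
\begin{equation}\label{e:gauss}
\E[e^{i\theta^\top F}\Phi]-\E[e^{-\theta^\top\bar C\theta/2}\Phi]\to0 .
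\end{equation}

Next, writing $\E_e$ for expectation over the error only,
\[
\E[e^{i\theta^\top T}\mid X,Y]=\exp\int\lambda\,\E_e\big(e^{iaR/\sqrt v}-1\big).
\]
By Taylor's formula and Lemma~\ref{l:4}(c), the exponent differs from $i\theta^\top F-\omega\theta^\top\bar A\theta/2$ by $O(v^{-1/2})$ in $L^1$. Both expressions have nonpositive real part, and $\exp$ is 1-Lipschitz on that half-plane. Applying \eqref{e:gauss} to $\Phi\exp(-\omega\theta^\top\bar A\theta/2)$ therefore gives
\begin{equation}\label{e:mixed}
\E[e^{i\theta^\top T}\Phi]-\E[e^{-\theta^\top(\omega\bar A+\bar C)\theta/2}\Phi]\to0 .
\end{equation}

By Lemma~\ref{l:4}(a), every subsequence has a further subsequence along which $(T,\bar A,\bar C)$ converges in law to some $(T_\infty,A_\infty,C_\infty)$, with $A_\infty$ positive definite almost surely. For $\Phi\ge0$, \eqref{e:gauss} gives
\[
\E[e^{-\theta^\top C_\infty\theta/2}\Phi(A_\infty,C_\infty)]\le\E\Phi(A_\infty,C_\infty).
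\]
As $\Phi$ and $\theta$ are arbitrary, $C_\infty\succeq0$ almost surely. By \eqref{e:mixed}, the conditional law of $T_\infty$ given $(A_\infty,C_\infty)$ is $\N(0,\omega A_\infty+C_\infty)$. Since $A^\dagger-\bar A\xrightarrow{p}0$, along the subsequence
\[
\big(v^{1/2}(\hat\beta_n-\beta^*),\ \tilde\Sigma_n\big)\xrightarrow{d}\big(A_\infty^{-1}T_\infty,\ A_\infty^{-1}(\omega A_\infty+C_\infty)A_\infty^{-1}\big).
\]
The last matrix is positive definite and is the conditional covariance of the first component. The continuous mapping theorem proves (i).

For (ii), Lemma~\ref{l:4}(d) gives $\tilde\Sigma_n-\Sigma_n\xrightarrow{p}0$. The eigenvalues of $\Sigma_n$ are bounded away from $0$ and $\infty$ by (A3) and Lemma~\ref{l:4}(a), so Slutsky's theorem applies.\qed

\subsection*{Proof of Theorem 2}

Write $k_b=k(\cdot/b_n)$ and $Q(f)=v^{-1}\sum_{s,t}k_b(s-t)f(s)f(t)$. By Theorem~\ref{t:1}, Lemma~\ref{l:4}(a) and polarization, it suffices to show that $Q(a\hat R)-\theta^\top(\omega\bar A+\bar C)\theta\xrightarrow{p}0$ for each $\theta$. Since $k$ is positive definite, $Q^{1/2}$ is a seminorm, and
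\[
Q(a\hat R-aR)\lesssim\|\hat\beta_n-\beta^*\|^2\,v^{-1}\sum_{s,t}|k_b(s-t)|=O_p(b_n^d/v)=o_p(1).
\]
It is therefore enough to prove the claim for $Q(aR)=Q_0+Q_1+Q_2$, where
\begin{align*}
Q_0&=v^{-1}\sum_sa(s)^2R(s)^2,\qquad Q_1=v^{-1}\sumne_{s,t}k_b(s-t)a(s)a(t)K(s-t),\\
Q_2&=v^{-1}\sumne_{s,t}k_b(s-t)a(s)a(t)\{R(s)R(t)-K(s-t)\}.
\end{align*}
By \eqref{e:pois} and Lemma~\ref{l:4}(c), $Q_0=\omega\theta^\top\bar A\theta+o_p(1)$. As $K$ is bounded and integrable, \eqref{e:pois} gives $\E\Var(Q_1\mid X,Y)\lesssim v^{-1}$. Also $\E|\E(Q_1\mid X,Y)-\theta^\top\bar C\theta|\lesssim\int_{\R^d}|1-k_b||K|\to0$.

It remains to show that $\E Q_2^2\to0$. Put
\[
g(u)=|C_{XY}(u)|+|C_{XY}(-u)|+|C_Y(u)|^{1/2}.
\]
This function is even, bounded and square integrable, so $\gamma_n=\sup_s\int g(s-t)\rd t=o(v^{1/2})$ by \eqref{e:small}. A subscript $ij$ will denote evaluation at $s_i-s_j$. By Lemma~\ref{l:2}, $v^2\E Q_2^2\lesssim vb_n^d+J_3+J_4$, where
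\begin{align*}
J_3&=\int|k_{b,12}k_{b,13}|\,\big|\E(G_1G_2-K_{12})(G_1G_3-K_{13})\big|\rd s_1\rd s_2\rd s_3,\\
J_4&=\int|k_{b,12}k_{b,34}|\,\big|\E(G_1G_2-K_{12})(G_3G_4-K_{34})\big|\rd s_1\cdots\rd s_4 .
\end{align*}

Expand the expectation in $J_4$ by Isserlis' formula. In each monomial, every index $i$ either is paired with some $j$ through $C_{Y,ij}$ or contributes one factor $C_{XY,ji}$ with $j\ne i$. Since $|C_{Y,ij}|\le g_{ij}g_{ji}$, the monomial is $\lesssim\prod_ig_{i\pi(i)}$ for a map $\pi$ of $\{1,2,3,4\}$ without fixed points. The whole polynomial vanishes when all factors joining $\{1,2\}$ to $\{3,4\}$ are set to zero. After cancellation, therefore, every monomial contains such a factor, and $\pi\ne(12)(34)$. Two cases remain.
\begin{itemize}
\item If $\pi=(13)(24)$, the integral is at most $\int|k_{b,12}|g_{13}^2g_{24}^2\lesssim vb_n^d$. The case $(14)(23)$ is the same.
\item Otherwise the graph of $\pi$ is connected and has exactly one cycle. Bound $|k_b|$ by $1$, and integrate out the vertices off the cycle, leaves first, at a cost of $\gamma_n$ each. Integrate out one vertex of the cycle by Cauchy--Schwarz, at a cost of $\|g\|_2^2$. A path remains, which contributes $\gamma_n$ per edge and one factor $v$. The total is $\lesssim v\gamma_n^2$.
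\end{itemize}
In $J_3$ the indices $2$ and $3$ occur once each. Every monomial is thus $\lesssim g_{2\pi(2)}g_{3\pi(3)}$ with $\pi(2)\in\{1,3\}$ and $\pi(3)\in\{1,2\}$. If $\pi$ exchanges $2$ and $3$, the integral is $\lesssim vb_n^d$. Otherwise the two edges form a tree and the integral is $\lesssim v\gamma_n^2$. Hence $\E Q_2^2\lesssim(b_n^d+\gamma_n^2)/v\to0$.\qed

\subsection*{Proof of Theorem 3}

Put $\varepsilon_n=\kappa_nv^{-1/2}+\eta_n^{1/2}$. We first show that, for any $\sigma_e\ge0$ and any bounded $\varphi$ with three bounded derivatives,
\begin{equation}\label{e:smooth}
|\E\varphi(T)-\E\varphi(\Gamma)|\lesssim(\|\nabla^2\varphi\|_\infty+\|\nabla^3\varphi\|_\infty)\varepsilon_n,\qquad\Gamma\sim\N(0,\omega A^\circ+C^\circ).
\end{equation}
Given $(X,Y)$, $T-F$ is distributed as $L_1$, where $(L_x)$ is a compensated compound Poisson process. Its L\'evy measure $\nu$ is the image of $\lambda(s)\rd s\otimes\N(0,\sigma_e^2)$ under $(s,e)\mapsto v^{-1/2}w(s)\{Y(s)-c+e\}$. Let $B$ be an independent Brownian motion with covariance $\omega A^\circ$. Comparing the two generators by Taylor's formula gives
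\[
\Big|\frac{\mathrm d}{\mathrm dx}\E[\varphi(F+L_x+B_{1-x})\mid X,Y]\Big|\lesssim\|\nabla^2\varphi\|_\infty\Big\|\int zz^\top\rd\nu-\omega A^\circ\Big\|+\|\nabla^3\varphi\|_\infty\int\|z\|^3\rd\nu .
\]
We have $\E\int\|z\|^3\rd\nu\lesssim v^{-1/2}$, and the matrix norm has mean $\lesssim\varepsilon_n$ by Lemma~\ref{l:4}(c,d). Now let $\xi\sim\N(0,C^\circ)$ be independent of everything else, and let $\cD_j$ be the operator $\cD$ for the $j$th unit vector. By \eqref{e:ibp} and ordinary Gaussian integration by parts,
\[
\frac{\mathrm d}{\mathrm dx}\E\varphi\big(xF+\sqrt{1-x^2}\,\xi+B_1\big)=x\sum_{j,l}\E\big[\partial_{jl}\varphi\cdot(\cD_jF_l-C^\circ_{jl})\big].
\]
Only the symmetric part of $(\cD_jF_l)$ enters. By Lemma~\ref{l:4}(b,d) and polarization, the right side is $\lesssim\|\nabla^2\varphi\|_\infty\varepsilon_n$. Integrating both derivatives over $x\in[0,1]$ proves \eqref{e:smooth}.

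Let $T^0$ be $T$ with the errors omitted, and let $\Delta=\|A^\dagger-A^\circ\|$. Lemma~\ref{l:4} gives $\E\Delta^2\lesssim\varepsilon_n^2$. Given $(N,Y)$, on the event $\Delta\le a_0/2$,
\[
v^{1/2}A^\circ(\hat\beta_n-\beta^*)\sim\N\big(A^\circ(A^\dagger)^{-1}T^0,\ \sigma_e^2A^\circ(A^\dagger)^{-1}A^\circ\big).
\]
By Pinsker's inequality, the total variation distance from this law to $\N(T^0,\sigma_e^2A^\circ)$ is $\lesssim\Delta(1+\|T^0\|)$. The mean of this bound and $P(\Delta>a_0/2)$ are both $\lesssim\varepsilon_n$. For a Borel set $E$, let $\varphi(y)$ be the $\N(y,\sigma_e^2A^\circ)$ measure of $E$. Its first three derivatives are bounded uniformly in $E$ and $n$. Applying \eqref{e:smooth} to $T^0$ shows that the law of $v^{1/2}A^\circ(\hat\beta_n-\beta^*)$ is within $O(\varepsilon_n)$ of $\N(0,\omega A^\circ+C^\circ)$ in total variation. This is the stated bound. Under the additional integrability assumptions, $\kappa_n=O(1)$ and $\eta_n=O(v^{-1})$.

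For sharpness take $p=1$, $\rho=1$, $S_n=[0,n]^d$ and $X=Y$, with $C_Y\ge0$ nonzero and compactly supported. Put $H=v^{-1/2}\{N(S_n)-v\}$, so that
\[
\zeta_n:=v^{1/2}(\hat\beta_n-\beta^*)=T/(1+v^{-1/2}H).
\]
Both $T$ and $H$ are normalized sums of centred, finitely dependent variables, so all their moments are bounded. By Lemma~\ref{l:2}, $\E TH\to\mu=\int_{\R^d}e^{C_Y}C_Y>0$. Expanding on the event $|H|\le v^{1/2}/2$, whose complement has probability $O(v^{-1})$, we get for $0<x<1$
\[
\E\sin(x\zeta_n)=\E\sin(xT)-xv^{-1/2}\E[TH\cos(xT)]+O(v^{-1}).
\]
By \eqref{e:smooth}, $|\E\sin(xT)|\lesssim x^2v^{-1/2}$. Also $\E[TH\cos(xT)]=\E TH+O(x^2)$. For a small fixed $x$ it follows that $|\E\sin(x\zeta_n)|\ge x\mu v^{-1/2}/2$ for large $n$. The same expectation is zero under any centred normal law.\qed

\subsection*{Proof of Theorem 4}

(i) Let $f_L(\xi)=(2\pi L)^{-d}\E\big|\int_{[0,L]^d}e^{-i\xi^\top s}Y(s)\rd s\big|^2$. This is the spectral density of $C_Y(u)\prod_j(1-|u_j|/L)_+$, so $f_L(\xi)\rd\xi$ converges weakly to the spectral measure of $Y$ as $L\to\infty$. If $\sup f_L$ stayed bounded along a sequence, (A4) would hold. Hence $\sup f_L\to\infty$. Taking real or imaginary parts gives functions $|g_L|\le1$ with $L^{-d}\Var\int_{[0,L]^d}g_LY\to\infty$.

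Let $S_n=[0,L_n]^d$ with positive even integers $L_n\ge L_{n-1}^2$, and set $g=g_{L_n}$ on $S_n\setminus S_{n-1}$. Replacing $g_{L_n}$ by $g$ changes the standard deviation of the integral by at most $2\sigma_Y|S_{n-1}|\le2\sigma_Yv^{1/2}$. Thus $v^{-1}\Var\int gY\to\infty$. Let $\chi(s)=(-1)^{\lfloor s_1\rfloor}$. For at least one of the choices $w_2=3\chi\pm g$, the sequence $v^{-1}\Var\int w_2Y$ is unbounded. The function $w_2$ is bounded and its standard deviation over $S_n$ is at least $2$, so $w=(1,w_2)^\top$ satisfies (A3). Now $F$ is Gaussian with unbounded variance, $T-F=O_p(1)$ and $A^\dagger=O_p(1)$. Therefore $v^{1/2}(\hat\beta_n-\beta)$ is not tight.

(ii) We use the Hermite rank argument for long-memory fields \citep{dobrushin1979}. Let $Y$ have unit variance and a compactly supported isotropic covariance. Let $W$ be an independent Gaussian field with covariance $(1+\|u\|^2)^{-\delta/2}$, and put $X=Y+W$. Set $G(x)=\E g(x+Y(0))$, so that $G'(x)=\E[Y(0)g(x+Y(0))]$. Put
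\[
c_g=\E G'(W(0))/\E G(W(0)),\qquad H=G'-c_gG .
\]
If $H\equiv0$, then $G$ is exponential. Gaussian convolution is injective on functions of exponential growth, so $g$ would be exponential too. Hence $H\not\equiv0$ while $\E H(W(0))=0$. The Hermite expansion $H=\sum_{j\ge r}\alpha_jH_j$ therefore has $\alpha_r\ne0$ for some $r\ge1$ that does not depend on $\delta$. Choose $\delta<\min\{d/(r+1),2d\epsilon/r\}$ and put $\ell_n=n^{d-r\delta/2}$.

Let $N_\pm$ count the sites with $\pm s_1>0$, and let $T_\pm$ be the sum of $Y+e-c_g$ over these sites. Given $W$, the marked process has finite range. Hence
\[
T_\pm=\int_{\pm s_1>0}H(W(s))\rd s+O_p(n^{d/2}),\qquad n^{d/2}=o(\ell_n).
\]
The Hermite term of order $r$ has variance $O(\ell_n^2)$. The higher terms together have variance $O(n^{2d-(r+1)\delta})=o(\ell_n^2)$. Also $N_\pm/v\to\rho/2$ in probability, where $\rho=\E g(X(0))$. The slope error is therefore
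\[
\frac12\Big(\frac{T_+}{N_+}-\frac{T_-}{N_-}\Big)=\frac{\alpha_r}{\rho v}\,\Xi_n+o_p(\ell_n/v),\qquad\Xi_n=\int w_2H_r(W).
\]
By dominated convergence,
\[
\ell_n^{-2}\E\Xi_n^2\to r!\int_{[-1,1]^d}\int_{[-1,1]^d}w_2(s)w_2(t)\|s-t\|^{-r\delta}\rd s\rd t .
\]
The limit is positive because the Riesz kernel is strictly positive definite. Hypercontractivity gives $\E\Xi_n^4\le9^r(\E\Xi_n^2)^2$ \citep[Chapter~2]{np2012}. By the Paley--Zygmund inequality, $\Xi_n/\ell_n$ does not tend to zero in probability. Since $v^{-\epsilon}=o(\ell_n/v)$, the claim follows.\qed

\subsection*{Proof of Theorem 5}

Write $h=h_n$, $m=vh^d$, $q_h(u)=q(u/h)1(\|u\|\le h)$ and $\mu(u)=\{C_{XY}(u)+C_{XY}(-u)\}/2$. Define $\zeta_{st}=\{R(s)+R(t)\}/2-\mu(s-t)$ and
\[
\hat H=\frac12\sumne_{s,t}(q_hq_h^\top)(s-t),\qquad V=\frac12\sumne_{s,t}q_h(s-t)\zeta_{st},\qquad\tilde H=\E[\hat H\mid X,Y].
\]

(i) We have $\E\|\tilde H\|\lesssim m$, and \eqref{e:pois} gives $\hat H-\tilde H=O_p(m^{1/2})$. By (A7) and linear independence of the monomials, $\iint\rho(s)\rho(t)\{z^\top q_h(s-t)\}^2\gtrsim m$ for unit vectors $z$. As in Lemma~\ref{l:4}(a), Cauchy--Schwarz then gives
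\[
m^2\lesssim(z^\top\tilde Hz)\iint\Lambda(s)^{-1}\Lambda(t)^{-1}1(\|s-t\|\le h)\rd s\rd t .
\]
The last integral is $O_p(m)$, so $\tilde H^{-1}$ and $\hat H^{-1}$ are $O_p(m^{-1})$.

Since $q_h$ is even, $V=\frac12\sum^{\ne}q_h(s-t)\{R(s)-C_{XY}(t-s)\}$. It follows that
\[
\E[V\mid X,Y]=\tfrac12I(U),\qquad U(s)=\lambda(s)\int\lambda(t)q_h(s-t)\rd t .
\]
Here $D_uU(s)=\lambda(s)\int\lambda(t)q_h(s-t)\{C_{XY}(s-u)+C_{XY}(t-u)\}\rd t$. Minkowski's inequality and Lemma~\ref{l:3} give
\begin{equation}\label{e:cmean}
\E\|\E[V\mid X,Y]\|^2\lesssim vh^{2d}=o(m).
\end{equation}
By \eqref{e:pois}, the conditional covariance of $V$ has mean $O(m)$. Hence $V=O_p(m^{1/2})$.

The even part $P_{\rm ev}$ of the polynomial in (A8) lies in the span of the regressors and has constant term $c$. The response for the pair $\{s,t\}$ equals $P_{\rm ev}(s-t)+\zeta_{st}$ plus a remainder that is uniformly $O_p(h^\tau+v^{-1/2})$. The fitted coefficients therefore differ from those of $P_{\rm ev}$ by $\hat H^{-1}V+O_p(h^\tau+v^{-1/2})$, and
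\begin{equation}\label{e:exp}
\check\beta_{n,1}-\beta_1=-(\hat H^{-1}V)_1+O_p(h^\tau+v^{-1/2}).
\end{equation}
This gives the rate. Every $O_p$ bound used here, including $\hat\beta_n-\beta^*=O_p(v^{-1/2})$ from Lemma~\ref{l:4}(a), comes from a moment bound that is uniform over $\mathcal M(\tau,L)$.

(ii) Let $\sigma_*^2=\sigma_Y^2+\sigma_e^2/2$, and let $\zeta^0_{st}$ be $\zeta_{st}$ without the errors. Put $\phi_{st}=(\zeta^0_{st})^2-\{\sigma_Y^2+C_Y(s-t)\}/2$. By Lemma~\ref{l:2},
\[
\E[\lambda(s)\lambda(t)\lambda(s')\lambda(t')\phi_{st}\phi_{s't'}]=\rho_4\,(2r^2+4rxx'+x^2x'^2).
\]
Here $r$ is the covariance, and $x,x'$ are the means, of $\zeta^0_{st}$ and $\zeta^0_{s't'}$ under the tilted law. Each is a linear combination of values of $C_Y$ or $C_{XY}$ at lags between the two pairs. By Lemma~\ref{l:1}, for close pairs the display is bounded and tends to zero uniformly as $\|s-s'\|\to\infty$. Thus $m^{-1}\iint\lambda(s)\lambda(t)(q_hq_h^\top)(s-t)\phi_{st}\to0$ in $L^2$. Since $C_Y$ is continuous at zero,
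\begin{equation}\label{e:cvar}
\frac12\iint\lambda(s)\lambda(t)(q_hq_h^\top)(s-t)\,\E_e\zeta_{st}^2\rd s\rd t=\sigma_*^2\tilde H+o_p(m).
\end{equation}
The last term of \eqref{e:pois} has mean $O(vh^{2d})$, so $\Cov(V\mid X,Y)=\sigma_*^2\tilde H+o_p(m)$.

Write $V=\sum_QV_Q$ according to the unit lattice cube $Q$ that contains $s$. Given $(X,Y)$, the field $(V_Q)$ is 2-dependent once $h\le1$. Expand $\E(\sum^{\ne}_{s\in Q}\|q_h(s-t)\zeta_{st}\|)^3$ by Lemma~\ref{l:2}. This gives finitely many integrals with bounded integrands, each over one close pair and at most four further points in a bounded set. Hence $\E\|V_Q\|^3\lesssim|Q\cap S_n|h^d$ and $\sum_Q\E\|V_Q\|^3\lesssim m$.

We now use Theorem~2.6 of \citet{chen2004}. For a centred $j$-dependent field $(\xi_i)$ on $\mathbb Z^d$ whose sum has variance one, it bounds the Kolmogorov distance from the sum to $\N(0,1)$ by $75(10j+1)^{2d}\sum_i\E|\xi_i|^3$. Apply it conditionally on $(X,Y)$ to $(\tilde H^{-1}V)_1$, centred and standardized. The conditional variance is $\sigma_*^2(\tilde H^{-1})_{11}\{1+o_p(1)\}$, which is of exact order $m^{-1}$ in probability, so the bound is $O_p(m^{-1/2})$. Together with \eqref{e:cmean} and bounded convergence, this gives
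\[
(\tilde H^{-1}V)_1\big/\{\sigma_*^2(\tilde H^{-1})_{11}\}^{1/2}\xrightarrow{d}\N(0,1).
\]
We may replace $\tilde H$ by $\hat H$, and the remainder in \eqref{e:exp} is $o_p(m^{-1/2})$ by the choice of $h$.

Finally, the residuals of the pair regression differ from $\zeta_{st}$ by $o_p(1)$ uniformly. By \eqref{e:pois} and the $(1,1)$ entry of \eqref{e:cvar}, the average of $\zeta_{st}^2$ over close pairs tends to $\sigma_*^2$ in probability. Hence $\widehat{\mathrm{se}}_n^{\,2}=\sigma_*^2(\hat H^{-1})_{11}\{1+o_p(1)\}$.\qed

\subsection*{Proof of Theorem 6}

We use Le Cam's two-point method \citep[Chapter~2]{tsybakov2009} with a truncated second moment calculation.

\emph{The alternative.} Let $\psi$ be a smooth isotropic covariance function with $\psi(0)=1$ and $\psi(u)=0$ for $\|u\|\ge1$. A normalized self-convolution of a radial bump will do. Put $h=v^{-1/(2\tau+d)}$ and $\epsilon=\delta h^\tau$. Let $W$ be an independent centred Gaussian field with covariance $\epsilon\psi(\cdot/h)$. Obtain $P_n$ from $P_0$ by the replacements
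\[
(X,Y)\to(X+\gamma W,\,Y+W),\quad\lambda_0\to\lambda_0e^{-\gamma^2\epsilon/2},\quad\sigma_e^2\to\sigma_e^2-\epsilon,\quad\beta_1\to\beta_1-\gamma\epsilon .
\]
These leave $\rho$ and $\omega$ unchanged, and they preserve isotropy, finite range and the relation $X=\gamma Y$. The variance of $X$ and the spectral density of $Y$ change by $o(1)$ uniformly. The cross-covariance changes by $\gamma\epsilon\psi(\cdot/h)$. If $P_\psi$ is the Taylor polynomial of $\psi$ of degree $\lceil\tau\rceil-1$, then $|\psi(u)-P_\psi(u)|\lesssim\|u\|^\tau$ on all of $\R^d$. The constant in (A8) thus grows by $O(\delta)$, and $P_n\in\mathcal M(\tau,L)$ for small $\delta$ and large $n$. The two intercepts differ by $|\gamma|\epsilon$. It therefore suffices to prove that the laws of the data satisfy $\TV(P_0,P_n)\lesssim\delta+o(1)$.

\emph{Conditioning.} Condition on the original fields $(X,Y)$, which have the same law in both models. Subtract the original $w(s)^\top\beta+Y(s)$ from each response. Let $\phi_x$ be the $\N(0,x)$ density, and write $\sigma=\sigma_e$ and $\phi=\phi_{\sigma^2}$. Under $P_0$ the data are a Poisson process on $S_n\times\R$ with intensity $\lambda(s)\phi(r)$. Under $P_n$, given also $W$, they are Poisson with intensity $\lambda(s)\phi(r)\ell(r,W(s))$, where
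\[
\ell(r,x)=e^{\gamma x-\gamma^2\epsilon/2}\,\phi_{\sigma^2-\epsilon}(r-x+\gamma\epsilon)/\phi(r).
\]
Tilting by $e^{\gamma W(s)}$ shifts $W(s)$ by $\gamma\epsilon$. Hence $\E\ell(r,W(s))=1$ for every $r$. A Gaussian integral gives
\begin{align*}
\Delta(x)^2&:=\int_\R\{\ell(r,x)-1\}^2\phi(r)\rd r\\
&=\frac{\sigma^2}{\sqrt{\sigma^4-\epsilon^2}}\exp\Big\{2\gamma x-\gamma^2\epsilon+\frac{(x-\gamma\epsilon)^2}{\sigma^2+\epsilon}\Big\}-2e^{\gamma x-\gamma^2\epsilon/2}+1 .
\end{align*}
This expression and its gradient vanish at $(x,\epsilon)=(0,0)$. For small $\epsilon$ we therefore have $\Delta(x)^2\lesssim x^2+\epsilon^2$ when $|x|\le1$, and $\Delta(x)\lesssim e^{C'x^2}$ for all $x$ and some $C'$. It follows that
\[
\varrho:=\E[\Delta(W(0))1(|W(0)|>1)]\lesssim e^{-1/(4\epsilon)},
\]
which is smaller than any power of $v^{-1}$.

\emph{Truncation.} Let $\bar\ell(r,x)=\ell(r,x)$ for $|x|\le1$ and $\bar\ell(r,x)=1$ otherwise. Two Poisson laws differ in total variation by at most the $L^1$ distance between their intensities. Replacing $\ell$ by $\bar\ell$ thus changes $P_n$ by $O(v\varrho)=o(1)$. Let $\chi^2$ be the conditional chi-squared divergence of the truncated law from $P_0$. Given $W$, the likelihood ratio is $\exp\{-\iint\lambda\phi(\bar\ell-1)\}$ times the product of $\bar\ell$ over the data points. With an independent copy $W'$ of $W$, the Poisson generating functional gives
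\[
1+\chi^2=\E_{W,W'}\exp\int\lambda(s)\Psi(s)\rd s,
\]
where
\[
\Psi(s)=\int_\R\{\bar\ell(r,W(s))-1\}\{\bar\ell(r,W'(s))-1\}\phi(r)\rd r .
\]
Cauchy--Schwarz gives $|\Psi|\lesssim1$ and $\E\Psi(s)^2\lesssim\epsilon^2$. Since $\E\ell(r,W(s))=1$, Minkowski's inequality gives
\[
\E\Psi(s)=\int_\R\{\E\bar\ell(r,W(s))-1\}^2\phi(r)\rd r\le\varrho^2 .
\]

\emph{The second moment.} Partition $\R^d$ into lattice cubes $Q$ of side $h$. Put $\lambda_Q=\int_{Q\cap S_n}\lambda$ and $\xi_Q=\int_{Q\cap S_n}\lambda\Psi$. By Jensen's inequality, $\sum_Q\E\lambda_Q^j\lesssim vh^{d(j-1)}$ for each fixed $j\ge1$. Taking $j$ large shows that the event $\mathcal E=\{\max_Q\lambda_Q\le1\}$ has probability tending to one. On $\mathcal E$ the $\xi_Q$ are uniformly bounded, so for some constant $C''$
\[
\E_{W,W'}\exp(2^d\xi_Q)\le\exp\big(2^d\varrho^2\lambda_Q+C''\epsilon^2\lambda_Q^2\big).
\]
Divide the cubes into $2^d$ classes by the parities of their lattice coordinates. Given $(X,Y)$, the $\xi_Q$ within a class are independent. H\"older's inequality across the classes yields, on $\mathcal E$,
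\[
\log(1+\chi^2)\lesssim\varrho^2\sum_Q\lambda_Q+\epsilon^2\sum_Q\lambda_Q^2 .
\]
The mean of the right side is $\lesssim v\varrho^2+\epsilon^2vh^d=o(1)+\delta^2$. By the inequalities of Pinsker and Jensen, the squared conditional total variation distance is at most $\frac12\log(1+\chi^2)$. Averaging over $(X,Y)$ gives
\[
\TV(P_0,P_n)\lesssim v\varrho+P(\mathcal E^c)+\{\delta^2+o(1)\}^{1/2}=\delta+o(1).
\]
For any estimator, the larger of the two error probabilities in the theorem is at least $\{1-\TV(P_0,P_n)\}/2$. This completes the proof.\qed

\begin{thebibliography}{99}

\bibitem[B{\l}aszczyszyn et~al.(2026)]{bly2026}
B{\l}aszczyszyn, B., Yogeshwaran, D. and Yukich, J.~E. (2026). Limit theory for Lipschitz-localized statistics in random geometric models. arXiv:2605.28430.

\bibitem[Chen and Shao(2004)]{chen2004}
Chen, L.~H.~Y. and Shao, Q.-M. (2004). Normal approximation under local dependence. \emph{Ann. Probab.} 32, 1985--2028.

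\bibitem[Coeurjolly et~al.(2017)]{coeurjolly2017}
Coeurjolly, J.-F., M{\o}ller, J. and Waagepetersen, R. (2017). Palm distributions for log Gaussian Cox processes. \emph{Scand. J. Stat.} 44, 192--203.

\bibitem[Cong et~al.(2026)]{cong2026}
Cong, T., Xia, A. and Yukich, J.~E. (2026). Quantitative CLTs for geometric statistics of dependent marked point processes. arXiv:2606.27898.

\bibitem[Conley(1999)]{conley1999}
Conley, T.~G. (1999). GMM estimation with cross sectional dependence. \emph{J. Econometrics} 92, 1--45.

\bibitem[Diggle et~al.(2010)]{diggle2010}
Diggle, P.~J., Menezes, R. and Su, T. (2010). Geostatistical inference under preferential sampling. \emph{J. R. Stat. Soc. C} 59, 191--232.

\bibitem[Dinsdale and Salibian-Barrera(2019)]{dinsdale2019}
Dinsdale, D. and Salibian-Barrera, M. (2019). Methods for preferential sampling in geostatistics. \emph{J. R. Stat. Soc. C} 68, 181--198.

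\bibitem[Dobrushin and Major(1979)]{dobrushin1979}
Dobrushin, R.~L. and Major, P. (1979). Non-central limit theorems for non-linear functionals of Gaussian fields. \emph{Z. Wahrsch. Verw. Gebiete} 50, 27--52.

\bibitem[Hsiao and Waller(2026)]{hsiao2026}
Hsiao, T.~W. and Waller, L.~A. (2026). Inverse sampling intensity weighting for preferential sampling adjustment. \emph{J. Agric. Biol. Environ. Stat.}, doi:10.1007/s13253-026-00730-z.

\bibitem[Last and Penrose(2017)]{last2017}
Last, G. and Penrose, M. (2017). \emph{Lectures on the Poisson Process}. Cambridge University Press.

\bibitem[Lu et~al.(2025)]{lu2025}
Lu, C., Xu, G., Yang, J. and Guan, Y. (2025). On ignorability of preferential sampling in geostatistics. arXiv:2511.03158.

\bibitem[Mastrilli(2025)]{mastrilli2025}
Mastrilli, G. (2025). Minimax estimation of the structure factor of spatial point processes. arXiv:2511.14551.

\bibitem[M{\o}ller et~al.(1998)]{moller1998}
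M{\o}ller, J., Syversveen, A.~R. and Waagepetersen, R.~P. (1998). Log Gaussian Cox processes. \emph{Scand. J. Stat.} 25, 451--482.

\bibitem[Nourdin and Nualart(2010)]{nourdin2010}
Nourdin, I. and Nualart, D. (2010). Central limit theorems for multiple Skorokhod integrals. \emph{J. Theoret. Probab.} 23, 39--64.

\bibitem[Nourdin et~al.(2016)]{nnp2016}
Nourdin, I., Nualart, D. and Peccati, G. (2016). Quantitative stable limit theorems on the Wiener space. \emph{Ann. Probab.} 44, 1--41.

\bibitem[Nourdin and Peccati(2012)]{np2012}
Nourdin, I. and Peccati, G. (2012). \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press.

\bibitem[Pati et~al.(2011)]{pati2011}
Pati, D., Reich, B.~J. and Dunson, D.~B. (2011). Bayesian geostatistical modelling with informative sampling locations. \emph{Biometrika} 98, 35--48.

\bibitem[Schlather et~al.(2004)]{schlather2004}
Schlather, M., Ribeiro, P.~J. and Diggle, P.~J. (2004). Detecting dependence between marks and locations of marked point processes. \emph{J. R. Stat. Soc. B} 66, 79--93.

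\bibitem[Tsybakov(2009)]{tsybakov2009}
Tsybakov, A.~B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

\bibitem[Xu et~al.(2024)]{xu2024}
Xu, G., Zhang, J., Li, Y. and Guan, Y. (2024). Bias-correction and test for mark-point dependence with replicated marked point processes. \emph{J. Amer. Statist. Assoc.} 119, 217--231.

\end{thebibliography}
\end{document}
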